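\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Extra Dimensions and the Dark Sector]{Solutions of the Einstein Field Equations in which Compact Extra Dimensions Imitate Any Non-Phantom Dark Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
This paper determines which expansion histories of a FRW universe can be imitated by compact extra dimensions. The theory is $3+N+1$-dimensional Einstein gravity with a cosmological constant, one four-form field and given visible matter, compactified on a product of two-spheres. It contains no free function. A scale factor $a(t)$ and a Newton constant $G(t)$, prescribed on a compact time interval, are shown to be a limit of exact solutions, with all derivatives, if and only if they satisfy one inequality. This inequality is the one required by the null energy condition. In particular, at constant $G$ the extra dimensions can imitate every dark sector with $\rho_d+P_d\geq0$, and no other. The proof shows that every smooth potential for any number of scalar fields is a limit of effective potentials of the theory. For $\Lambda$CDM, the Hubble parameter and $G$ can be approximated uniformly for all future time. The role of dimensionality is also examined: the histories obtained with bounded $N$ are nowhere dense among the admissible ones.
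\end{abstract}

\section{\label{sec1}Introduction}

Compact extra dimensions of the Kaluza--Klein type \cite{KK} add terms to the Friedmann equations, and a four-dimensional observer may read these terms as dark matter or dark energy. Ghaneh \cite{Ghaneh} studied this effect for a metric with two scale factors, and described special cases in which the compact part resembles dust, radiation or a cosmological constant. Other two-scale-factor models with $\Lambda$CDM-like behavior are given in \cite{AD,GKP}. Oscillating stabilized radii behave as massive particles \cite{GZ}. Fluxes \cite{FR} together with a bulk cosmological constant give de Sitter vacua and late acceleration \cite{Zhuk,BDM}, and rolling radii give further accelerating solutions \cite{TW,MT}. Each of these mechanisms produces a particular family of histories.

There are also no-go theorems. Some rest on the strong energy condition, alone or with further hypotheses \cite{GMN,RT,Tonioni}. Steinhardt and Wesley \cite{SW} use only the null energy condition, and exclude $\Lambda$CDM for scalar-flat and certain conformally scalar-flat internal spaces.

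The question addressed here is which dark sectors can be imitated at all. It has little content if the bulk stress tensor or a bulk scalar potential may be chosen freely, so we fix the action and vary only constants. The answer, Theorem \ref{main}, is that the null energy condition along the large dimensions is the only obstruction. To our knowledge, no such converse to the energy-condition bounds was known.

The closest earlier model is that of Brown, Dahlen and Masoumi \cite{BDM}, who studied the vacua of a product of two-spheres with a two-form flux through each sphere. We use instead a four-form flux through each \emph{pair} of spheres; the case of one pair appears in \cite{BD}. Three known methods enter the proof: the reconstruction of a potential from a history \cite{EM}, the duality and ridge-function arguments used for neural networks \cite{NN}, and the treatment of strong constraining forces \cite{RU}. The type of question is in the spirit of Tao's work on universality \cite{Tao}. The main new step is Proposition \ref{jets}: although all curvature and flux terms have fixed signs, they can produce an arbitrary Taylor polynomial.

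\section{\label{sec2}\emph{3+N+1}-Dimensional Space-time}

Let $N=2r$. The metric and the four-form are
\begin{eqnarray}
&& ds^2=-dt^2+a^2(t)\,d\Sigma_k^2+\sum_{i=1}^{r}A_i^2(t)\,d\Omega_i^2, \label{metric}\\
&& F=\sum_{i<j}\sqrt{2q_{ij}}\;\omega_i\wedge\omega_j .
\end{eqnarray}
Here $d\Sigma_k^2$ is the three-metric of constant curvature $k$, and $d\Omega_i^2$ is a unit two-sphere with area form $\omega_i$. The constants $q_{ij}=q_{ji}$ are non-negative, with $q_{ii}=0$. The form $F$ is closed and co-closed for all $a(t)$ and $A_i(t)$.

The Lagrangian is $\frac12R-\Lambda-\frac1{48}F_{ABCD}F^{ABCD}$ plus visible matter, with the gravitational coupling absorbed in the sources. Put
\begin{equation}
H=\frac{\dot a}{a},\qquad h_i=\frac{\dot A_i}{A_i},\qquad V=e^{\psi}=\frac{1}{V_0}\prod_iA_i^2,
\end{equation}
where $V_0$ is a reference value. The four-dimensional Newton constant is $G=G_0/V$, and we set $c=8\pi G_0=1$.

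The visible matter is a finite, possibly empty, sum of anisotropic fluids. Its density is $\rho=\sum\rho_l$. Its pressure is $P=\sum w_l\rho_l$ in the large dimensions and $P_\perp=\sum\tilde w_l\rho_l$ in the compact ones, with constant $w_l,\tilde w_l$. The continuity equations give
\begin{equation}\label{fluid}
\rho_l=\rho_{l0}\,a^{-3(1+w_l)}V^{-(1+\tilde w_l)} .
\end{equation}
The constants $k,\rho_{l0},w_l,\tilde w_l$ are fixed throughout. Define
\begin{equation}\label{U}
E=\sum_{i<j}\frac{q_{ij}}{A_i^4A_j^4},\qquad U=\Lambda-\sum_i\frac1{A_i^2}+E .
\end{equation}
The off-diagonal Einstein equations hold by symmetry. The diagonal ones are the Friedmann-like equations
\begin{eqnarray}
&& 3H^2+\frac{3k}{a^2}+3H\dot\psi+\frac12\dot\psi^2-\sum_ih_i^2=U+\rho, \label{F1}\\
&& \dot H+(3H+\dot\psi)H+\frac{2k}{a^2}=P+\mathcal T, \label{F2}\\
&& \dot h_i+(3H+\dot\psi)h_i+\frac1{A_i^2}=P_\perp+2\sum_j\frac{q_{ij}}{A_i^4A_j^4}+\mathcal T, \label{F3}
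\end{eqnarray}
where $\mathcal T=(2\Lambda-6E+\rho-3P-NP_\perp)/(N+2)$.

We also need their standard Einstein-frame form \cite{Zhuk,BDM}. Set $\alpha=\ln a+\psi/2$, $d\tau=e^{\psi/2}dt$ and $x_i=\ln A_i$, and let a prime denote $d/d\tau$. Introduce the positive definite metric $\mathcal G$ and the potential $\mathcal V$ by
\begin{eqnarray}
&& \mathcal G=2\sum_idx_i^2+\frac12d\psi^2, \label{G}\\
&& \mathcal V=e^{-\psi}U+\mathcal V_m,\qquad \mathcal V_m(\alpha,\psi)=e^{-\psi}\rho-3ke^{-2\alpha}.
\end{eqnarray}
Then (\ref{F1})--(\ref{F3}) are equivalent to
\begin{eqnarray}
&& \mathcal C\equiv3\alpha'^2-\frac12\mathcal G(x',x')-\mathcal V=0, \label{E1}\\
&& \alpha''=-\frac12\mathcal G(x',x')+\frac16\partial_\alpha\mathcal V, \label{E2}\\
&& x''+3\alpha'x'=-\mathrm{grad}_{\mathcal G}\mathcal V. \label{E3}
\end{eqnarray}
Differentiation shows that $\mathcal C$ is constant along every solution of (\ref{E2}) and (\ref{E3}).

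Fix a compact interval $I$. A \emph{history} is a pair $(a,V)$ of smooth positive functions on $I$. Convergence of histories means uniform convergence of every derivative. A \emph{flux history} is one that comes from an exact solution of (\ref{F1})--(\ref{F3}) for some $r,\Lambda,q_{ij},V_0$. For any history define, using (\ref{fluid}),
\begin{equation}\label{S}
\mathcal S[a,V]=-2\dot H+\frac{2k}{a^2}-\ddot\psi+H\dot\psi-(\rho+P).
\end{equation}
Call the history \emph{admissible} if $\mathcal S\geq0$ on $I$.

\begin{theorem}\label{main}
(i) A history is a limit of flux histories if and only if it is admissible. The approximating solutions can be chosen with $\Lambda>0$ and with all radii $A_i$ tending uniformly to zero.

(ii) For each $N_0$, the flux histories with $N\leq N_0$ are nowhere dense among the admissible histories.
\end{theorem}

The necessity in (i) is the familiar null energy bound (see \cite{SW}). In an orthonormal frame, with the index $1$ along a large dimension,
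\begin{eqnarray*}
&& R_{00}=-3\dot H-3H^2-\ddot\psi-2\sum_ih_i^2,\\
&& R_{11}=\dot H+(3H+\dot\psi)H+2k/a^2 .
\end{eqnarray*}
Neither $\Lambda$ nor $F$ contributes to $R_{00}+R_{11}=\rho+P$. Hence $\mathcal S=2\sum h_i^2\geq0$ for a flux history, and the inequality passes to limits.

The same computation applies to any product of Einstein spaces with any additional bulk matter obeying the null energy condition. For the metric of \cite{Ghaneh} it gives $\mathcal S\geq N(\dot A/A)^2$. Theorem \ref{main} therefore shows that the single theory considered here approximates the histories of all such models.

\section{\label{sec3}Potentials Generated by the Flux}

In the variables $A_i^{-4}$, the function $U$ consists of a constant, negative square roots and positive bilinear terms. This section studies what remains of such a function when some of its variables sit at a minimum.

Take $n$ \emph{free} variables $v=(v_1,\dots,v_n)$ and $p\geq0$ \emph{auxiliary} variables $u=(v_{n+1},\dots,v_{n+p})$, all positive. A \emph{cell} is a function
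\begin{equation}\label{cell}
W(v,u)=\lambda-\sum_{i=1}^{n+p}c_i\sqrt{v_i}+\sum_{1\leq i<j\leq n+p}g_{ij}v_iv_j
\end{equation}
with the following properties:
\begin{itemize}
\item $\lambda\in\mathbb R$, $c_i\geq0$, $g_{ij}\geq0$, and $c_i>0$ for every auxiliary variable;
\item at the point where all variables equal $1$, $\partial_uW=0$ and $\partial_u^2W$ is positive definite.
\end{itemize}
The implicit function theorem gives an analytic local minimizer $u^*(v)$ near $v=\mathbf 1$. The \emph{reduced function} of the cell is $W^\flat(v)=W(v,u^*(v))$. A nondegenerate minimum at another positive value of $u$ can be moved to $u=\mathbf 1$ by rescaling $u$, which preserves the form (\ref{cell}).

\begin{proposition}\label{jets}
Let $n\geq1$ and $K\geq2$. Every polynomial of degree at most $K$ in $\delta=v-\mathbf 1$ is the Taylor polynomial of order $K$ of the reduced function of a cell.
\end{proposition}

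For the proof, identify functions with their Taylor polynomials of order $K$ at $\delta=0$. Positive multiples of cells are cells. So are sums of cells with disjoint auxiliary variables, and their reduced functions add. The reduced functions thus form a convex cone in a finite-dimensional vector space. If this cone is not the whole space, some nonzero linear functional $\ell$ is non-negative on it, and hence on its closure. It suffices to show that every functional with this sign property vanishes.

\subsection{\label{sec3a}Special Case: Functions of One Variable}

The functions $\pm1$ and $-\sqrt{v_1}$ are cells with $p=0$. Therefore
\begin{equation}\label{l1}
\ell(1)=0,\qquad \ell(\sqrt{v_1})\leq0 .
\end{equation}
Next consider the following function of four auxiliary variables:
\[
Z(\tilde u)=18-6\sum_{i=1}^4\sqrt{\tilde u_i}+\sum_{i<j}\tilde u_i\tilde u_j .
\]
At $\tilde u=\mathbf 1$ its value and gradient vanish. Its Hessian there is $\frac12\mathrm{Id}+\mathbf 1\mathbf 1^{T}$, which is positive definite. For $\beta>0$, large $B$, and one more auxiliary variable $u$, put
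\[
W_B=-2\sqrt u+uv_1+\beta u\tilde u_1+BZ(\tilde u).
\]
The equations for a critical point in $(u,\tilde u)$ are
\[
u^{-1/2}=v_1+\beta\tilde u_1,\qquad \nabla Z(\tilde u)+B^{-1}\beta u\,(1,0,0,0)=0 .
\]
At $B^{-1}=0$ they have the nondegenerate solution $\tilde u=\mathbf 1$, $u=(v_1+\beta)^{-2}$. This solution continues analytically in $(B^{-1},v_1)$, with $Z(\tilde u)=O(B^{-2})$.

The Hessian in $(u,\tilde u)$ has diagonal blocks $\frac12u^{-3/2}$ and $B\nabla^2Z$, and bounded off-diagonal entries. It is positive definite for large $B$, so $W_B$ is a cell after rescaling. Its reduced function is analytic in $(B^{-1},v_1)$ and equals $-1/(v_1+\beta)$ at $B^{-1}=0$. Since $v_1/(v_1+\beta)=1-\beta/(v_1+\beta)$, it follows that
\begin{equation}\label{l2}
\ell\left(\frac{v_1}{v_1+\beta}\right)\geq0\qquad\mbox{for all }\beta>0 .
\end{equation}

Now use the Stieltjes representation
\begin{equation}
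\sqrt{v_1}=\frac1\pi\int_0^\infty\frac{v_1}{v_1+\beta}\,\frac{d\beta}{\sqrt\beta}.
\end{equation}
It may be differentiated under the integral sign at $v_1=1$, so $\ell$ commutes with the integral. The resulting integral is non-positive by (\ref{l1}), while its integrand is continuous and non-negative by (\ref{l2}). Hence equality holds in (\ref{l2}) for all $\beta$. Using $\ell(1)=0$ again gives
\[
0=\ell\left(\frac1{v_1+\beta}\right)=\sum_{j=0}^K\frac{(-1)^j\ell(\delta_1^j)}{(1+\beta)^{j+1}}\qquad\mbox{for all }\beta>0 .
\]
Thus $\ell(\delta_1^j)=0$ for $0\leq j\leq K$, and likewise for each other free variable. This proves Proposition \ref{jets} for $n=1$.

\subsection{\label{sec3b}General Case}

Let $b\in[0,\infty)^n$ and $2\leq j\leq K$. Take an auxiliary variable $u=1+\delta_0$ and a small real number $\eta$, and consider
\[
\Xi_\eta(\delta,\delta_0)=\frac12(b\cdot\delta+\delta_0)^2+\eta\,\delta_0^j .
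\]
In terms of $(v,u)$, this is a sum of products of two distinct variables with non-negative coefficients, plus polynomials in single variables.

By the case $n=1$, each single-variable polynomial can be replaced by a cell, with new auxiliary variables, whose reduced function agrees with it to order $K$. For the polynomial in $u$, first add $\sqrt u$, make the replacement, and then subtract $\sqrt u$. The coefficient of $-\sqrt u$ is then strictly positive.

The result has the form (\ref{cell}). Minimizing it over the new auxiliary variables gives $\Xi_\eta+O(|(\delta,\delta_0)|^{K+1})$. At the origin, this function has zero first derivative and positive second derivative in $\delta_0$. That second derivative is the Schur complement in the Hessian with respect to all auxiliary variables, so this Hessian is positive definite. We have therefore constructed a cell.

The minimizing $\delta_0$ is $O(|\delta|)$, with or without the remainder term. So the reduced function of the cell agrees to order $K$ with the local minimum $\Xi_\eta^\flat(\delta)$ of $\Xi_\eta$ over $\delta_0$. This minimum is analytic in $(\eta,\delta)$, and
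\[
\Xi_\eta^\flat=\eta\,(-b\cdot\delta)^j+O(\eta^2).
\]
Since $\ell(\Xi_\eta^\flat)\geq0$ for both signs of $\eta$, we get $\ell((b\cdot\delta)^j)=0$. The left side is a polynomial in $b$ that vanishes on the positive orthant, so all its coefficients vanish. Hence $\ell$ annihilates every monomial of degree $2,\dots,K$. Degrees $0$ and $1$ were covered in section \ref{sec3a}. Thus $\ell=0$, and Proposition \ref{jets} is proved.

\section{\label{sec4}Asymptotic Behavior of the Friedmann-like Equations for Large $N$}

Let $\mathcal U(\phi,\psi)$ be any smooth function on $\mathbb R^m\times\mathbb R$. By the \emph{four-dimensional system with potential $\mathcal U$} we mean (\ref{E1})--(\ref{E3}) with $x$ replaced by $(\phi,\psi)$, and with
\begin{equation}\label{limit}
\mathcal G=|d\phi|^2+\frac12d\psi^2,\qquad \mathcal V=\mathcal U+\mathcal V_m .
\end{equation}

\begin{theorem}\label{pot}
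Let $(\alpha,\phi,\psi)$ solve this system on $[0,T]$, with $(\alpha',\phi',\psi')\neq0$ at $\tau=0$. There is a sequence of exact solutions of (\ref{F1})--(\ref{F3}), with $\Lambda>0$ and $\max_iA_i\to0$ uniformly, along which $\alpha$, $\psi$ and $m$ affine combinations $\phi$ of the $\ln A_i$ converge to the given solution in $C^\infty([0,T])$.
\end{theorem}

It is enough to obtain convergence in $C^s$ for each fixed $s\geq1$. On a large ball containing the orbit, approximate $e^\psi\mathcal U$ in $C^{s+2}$ by a polynomial $\Pi$ with the same value at the initial point. The same initial data then satisfy the constraint for the potential $e^{-\psi}\Pi$, and the corresponding solution is $C^s$-close to the given one. We may therefore assume
\[
\mathcal U=e^{-\psi}\Pi(\phi,\psi),\qquad \deg\Pi\leq d,\quad d\geq1 .
\]
Constants below may depend on $\Pi$, $s$ and the given solution, but not on $L$.

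\subsection{\label{sec4a}Choice of the Fluxes}

Each of $n=m+1$ free variables will be carried by a block of $L$ equal spheres. A finite displacement of a normalized field then changes each radius very little, so that only a Taylor polynomial of the potential matters. Put
\begin{equation}
\epsilon=(2L)^{-1/2},\qquad K=2d+1,\qquad M=\epsilon^{-K}.
\end{equation}
Write the free variables as $e^{-4y_i}$ and the auxiliary ones as $e^{-4z_i}$. Choose a linear isometry $\iota$ from $\mathbb R^m$ onto the hyperplane $\sum y_i=0$, and define coordinates $\xi=(\phi,\chi)$ by
\begin{equation}\label{y}
y=\epsilon\,\iota\phi+\frac{\epsilon^2\chi}{n}\,\mathbf 1 .
\end{equation}
Then $\Pi(\phi,\chi)=\sum_{|\nu|\leq d}p_\nu y^\nu$, where each $p_\nu$ is a polynomial in $1/\epsilon$ of degree at most $2d$. Hence $p_\nu/M$ is a polynomial in $\epsilon$ that vanishes at $\epsilon=0$.

By Proposition \ref{jets} there are cells $W_\nu^\pm$, independent of $L$ and with disjoint auxiliary variables, whose reduced functions are $\pm y^\nu+O(|y|^{K+1})$. We may assume that all their coefficients $c_i$ are positive. Indeed, one can add $-\sum_{i\leq n}\sqrt{v_i}$ together with a cell whose reduced function is $\sum_{i\leq n}\sqrt{v_i}$ to order $K$. For large $L$,
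\begin{equation}\label{We}
W_\epsilon=\sum_{|\nu|\leq d}\left[\left(1+\frac{p_\nu}{2M}\right)W_\nu^++\left(1-\frac{p_\nu}{2M}\right)W_\nu^-\right]
\end{equation}
is again a cell. Denote its coefficients by $\lambda,c_i,g_{ij}$.

Assign $L_i$ spheres to the variable $v_i$, where $L_i=L$ for a free variable and $L_i=1$ for an auxiliary one. Give each of them the radius determined by $A^{-2}=(Mc_i/L_i)\sqrt{v_i}$. For each sphere assigned to $v_i$ and each sphere assigned to $v_j$, $j\neq i$, choose the flux parameter
\[
q=\frac{L_iL_j\,g_{ij}}{M^3c_i^2c_j^2}.
\]
Put no flux between spheres of the same block, and set $\Lambda=M\lambda$. Substitution in (\ref{U}) gives exactly
\begin{equation}
U=MW_\epsilon .
\end{equation}
Permutations within a block preserve $\mathcal G$ and $\mathcal V$. Solutions of the system restricted to equal radii in each block are therefore solutions of the full system.

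Since $M/L=2\epsilon^{1-2d}\to\infty$, all radii tend to zero as long as $y$ and $z$ stay bounded. To check the sign of $\Lambda$, note that $W_\epsilon$ and its gradient are $O(\epsilon)$ at $y=z=0$. Its value and its derivative under a common rescaling of the variables give
\[
\lambda-\sum c_i+\sum_{i<j} g_{ij}=O(\epsilon),\qquad -\frac12\sum c_i+2\sum_{i<j} g_{ij}=O(\epsilon).
\]
Thus $\lambda=\frac34\sum c_i+O(\epsilon)>0$.

The minimizer $z^*(y)$ of (\ref{We}) does not depend on $\epsilon$, and $z^*(0)=0$. Put $\zeta=z-z^*(y)$, and choose $V_0$ so that $V=1$ at $y=z=0$. From (\ref{G}) and (\ref{y}),
\begin{eqnarray}
&& \psi=\chi+2\sum_iz_i,\\
&& \mathcal G=|d\phi|^2+\frac{\epsilon^2}{n}d\chi^2+2|dz|^2+\frac12d\psi^2 .
\end{eqnarray}
In the coordinates $Y=(\xi,\zeta)$, this metric is smooth in $\epsilon$ and positive definite up to and including $\epsilon=0$. At $\epsilon=0$, $\zeta=0$ we have $\psi=\chi$, and the induced metric is that of (\ref{limit}).

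Each remainder $O(|y|^{K+1})$ equals $\epsilon^{K+1}$ times a smooth function of $(\epsilon,\xi)$. Consequently
\begin{equation}\label{Ueff}
MW_\epsilon^\flat=\Pi(\phi,\chi)+O(\epsilon)
\end{equation}
on compact sets, with a remainder that is smooth in $(\epsilon,\xi)$. The full potential is
\begin{equation}\label{split}
\mathcal V=\mathcal V_\epsilon(\alpha,Y)+MQ_\epsilon(Y),
\end{equation}
where
\[
\mathcal V_\epsilon=e^{-\psi}MW_\epsilon^\flat+\mathcal V_m,\qquad Q_\epsilon=e^{-\psi}(W_\epsilon-W_\epsilon^\flat).
\]
Both functions are smooth up to $\epsilon=0$. On $\zeta=0$, the function $Q_\epsilon$ and its gradient vanish, and $\partial_\zeta^2Q_\epsilon$ is uniformly positive definite. In particular, the effective potential $e^{-\psi}U|_{\zeta=0}$ converges to $\mathcal U$ with all derivatives on compact sets.

\subsection{\label{sec4b}Convergence of the Solutions}

In the coordinates $Y$, equations (\ref{E2}) and (\ref{E3}) take the form
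\begin{equation}\label{ev}
\alpha''=\mathcal B_0,\qquad \mathcal G(Y)Y''+M\,\partial_YQ_\epsilon=\mathcal B,
\end{equation}
where $\mathcal B_0$ and $\mathcal B$ are smooth functions of $(\epsilon,\alpha,Y,\alpha',Y')$. We first solve (\ref{ev}) and then impose the constraint.

\emph{Initial data.} The kinetic quadratic form in (\ref{E1}) is nondegenerate, and the given initial velocity is nonzero. We can therefore add $\vartheta$ times a fixed vector to this velocity so that the four-dimensional constraint function $\mathcal C_0(\vartheta)$ has a simple zero at $\vartheta=0$. For small $|\vartheta|$, let $(\alpha_0,\xi_0)$ be the solution of the four-dimensional evolution equations on $[0,T]$ with these data. The estimates below are uniform in $\vartheta$.

\emph{Approximate solution.} Substitute $\zeta=\hat\zeta/M=\epsilon^K\hat\zeta$. Then
\[
M\partial_\xi Q_\epsilon=O(\epsilon^K),\qquad M\partial_\zeta Q_\epsilon=\partial_\zeta^2Q_\epsilon(\xi,0)\,\hat\zeta+O(\epsilon^K),
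\]
with smooth remainders. So (\ref{ev}) becomes a system for $(\alpha,\xi,\hat\zeta)$ that is smooth in $\epsilon$. At $\epsilon=0$, its $\alpha$ and $\xi$ components are the four-dimensional evolution equations. Its $\zeta$ component is a linear algebraic equation for $\hat\zeta$ with the invertible matrix $\partial_\zeta^2Q_0$.

Expand the unknowns in powers of $\epsilon$, starting from $(\alpha_0,\xi_0)$. At order $j\geq1$, the pair $(\alpha_j,\xi_j)$ satisfies a linear second-order system whose source involves only lower orders. This is because $\hat\zeta$ enters those components with a factor $\epsilon^K$. Solve this system with zero initial data, and then find $\hat\zeta_j$ algebraically.

Truncate at order $J=Ks$. This gives functions $(\bar\alpha,\bar Y)$, with $\bar\zeta=O(1/M)$, which satisfy (\ref{ev}) up to an error that is $O(\epsilon^{J+1})$ together with each of its time derivatives.

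\emph{Error estimate.} Let $(\alpha,Y)$ be the exact solution of (\ref{ev}) with the same initial data as $(\bar\alpha,\bar Y)$. Write $\Delta=(\Delta\alpha,\Delta Y)$ for the difference. Consider the maximal interval on which $|\Delta|+|\Delta'|\leq1/M$.

There the segment from $\bar Y$ to $Y$ lies within $O(1/M)$ of $(\bar\xi,0)$. On this segment,
\[
M\partial_Y^2Q_\epsilon=M\partial_Y^2Q_\epsilon(\bar\xi,0)+O(1).
\]
The only nonzero block of $\partial_Y^2Q_\epsilon(\bar\xi,0)$ is $D(\tau)=\partial_\zeta^2Q_\epsilon(\bar\xi,0)$. Subtracting the equations gives
\begin{eqnarray*}
&& \Delta\alpha''=O(|\Delta|+|\Delta'|+\epsilon^{J+1}),\\
&& \mathcal G(Y)\Delta Y''+M\,(0,D\Delta\zeta)=O(|\Delta|+|\Delta'|+\epsilon^{J+1}).
\end{eqnarray*}
Define
\[
\mathcal E=|\Delta|^2+(\Delta\alpha')^2+\Delta Y'\cdot\mathcal G(Y)\Delta Y'+M\,\Delta\zeta\cdot D\Delta\zeta .
\]
The terms $2M\Delta\zeta'\cdot D\Delta\zeta$ cancel in $\mathcal E'$. The matrices $\mathcal G(Y)$ and $D$ are uniformly positive definite and have bounded time derivatives. Hence $\mathcal E'\leq C\mathcal E+C\epsilon^{2J+2}$. Since $\mathcal E(0)=0$, Gronwall's inequality gives
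\[
|\Delta|+|\Delta'|\leq C\epsilon^{J+1}.
\]
As $J+1>K$, this is smaller than $1/M$ for large $L$. The solution therefore exists, and the estimate holds, on all of $[0,T]$.

To estimate higher derivatives, solve (\ref{ev}) for the second derivatives. The right side is $M$ times a function that is smooth up to $\epsilon=0$. Whenever $\|\Delta\|_{C^i}\leq1$, it follows that
\[
\|\Delta\|_{C^{i+1}}\leq CM\|\Delta\|_{C^i}+C\epsilon^{J+1}.
\]
By induction, $\|\Delta\|_{C^s}\leq CM^{s-1}\epsilon^{J+1}=C\epsilon/M$. We conclude that, in $C^s([0,T])$,
\begin{equation}\label{conv}
(\alpha,\xi)=(\alpha_0,\xi_0)+O(\epsilon),\qquad \zeta=O(1/M),\qquad \psi=\chi+O(\epsilon).
\end{equation}

\emph{The constraint.} At $\tau=0$ we have $MQ_\epsilon=O(1/M)$. The value of $\mathcal C$ for the exact solution is thus $\mathcal C_0(\vartheta)+O(\epsilon)$, and it is continuous in $\vartheta$. It therefore vanishes at some $\vartheta=O(\epsilon)$. Since $\mathcal C$ is conserved, this choice gives a solution of all of (\ref{E1})--(\ref{E3}). Together with (\ref{conv}), this proves Theorem \ref{pot}.

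\section{\label{sec5}Prescribed Expansion Histories}

We now prove the sufficiency in Theorem \ref{main}(i). Let $(a,V)$ be admissible. For small $\eta>0$, the equation
\begin{equation}\label{strict}
\mathcal S[a_\eta,V]=\mathcal S[a,V]+\eta
\end{equation}
is a regular second-order equation for $\ln a_\eta$. With the initial data of $a$, its solution exists on $I$ and converges smoothly to $a$ as $\eta\to0$. So we may assume $\mathcal S>0$. Extend the history to a slightly larger interval on which this remains true.

Pass to the Einstein frame. Using $a\,\partial_a\rho=-3(\rho+P)$, one finds
\begin{eqnarray*}
&& -2\alpha''=e^{-\psi}\left(-2\dot H-\ddot\psi+H\dot\psi+\frac12\dot\psi^2\right),\\
&& \frac13\partial_\alpha\mathcal V_m=e^{-\psi}\left(\frac{2k}{a^2}-\rho-P\right).
\end{eqnarray*}
Hence
\[
-2\alpha''-\frac12\psi'^2+\frac13\partial_\alpha\mathcal V_m=e^{-\psi}\mathcal S .
\]
Take $m=1$ and define $\phi$ by $\dot\phi=\sqrt{\mathcal S}$. The last identity is then equation (\ref{E2}) for the four-dimensional system.

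Because $\phi'>0$, every function of time can be regarded as a smooth function of $\phi$. Write $\hat\psi(\phi)$ for the prescribed $\psi$. Adapting \cite{EM} to two fields, set
\begin{eqnarray}
&& \mathcal U(\phi,\psi)=\mathcal U_0(\phi)+(\psi-\hat\psi(\phi))\,\mathcal U_1(\phi), \label{rec}\\
\nonumber && \mathcal U_0=3\alpha'^2-\frac12\phi'^2-\frac14\psi'^2-\mathcal V_m,\\
\nonumber && \mathcal U_1=-\frac12(\psi''+3\alpha'\psi')-\partial_\psi\mathcal V_m .
\end{eqnarray}
The last two expressions are evaluated along the history, and the three functions of $\phi$ are extended smoothly to $\mathbb R$.

The choice of $\mathcal U_0$ gives (\ref{E1}), and the choice of $\mathcal U_1$ gives the $\psi$ equation. Differentiating (\ref{E1}), and using (\ref{E2}) and the $\psi$ equation, leaves
\[
\phi'\,(\phi''+3\alpha'\phi'+\partial_\phi\mathcal U)=0 .
\]
So the $\phi$ equation holds as well.

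Theorem \ref{pot} now provides exact solutions whose $\alpha$ and $\psi$ converge smoothly to the prescribed ones. The functions $t=\int e^{-\psi/2}d\tau$ and $a=e^{\alpha-\psi/2}$ converge too. Hence the flux histories converge on $I$, which completes the proof of Theorem \ref{main}(i).

Any multiple of $(\psi-\hat\psi)^2$ may be added to (\ref{rec}) without changing the history.

\subsection{\label{sec5a}Special Case: $V=1$}

Here $G$ is constant. A four-dimensional observer defines the density and pressure of the dark sector by
\[
3H^2+\frac{3k}{a^2}=\rho+\rho_d,\qquad -2\dot H-3H^2-\frac{k}{a^2}=P+P_d .
\]
Then $\mathcal S=\rho_d+P_d$. Thus \emph{a dark sector can be imitated to arbitrary accuracy at constant $G$ if and only if $\rho_d+P_d\geq0$.}

This covers the dust-like, radiation-like and $\Lambda$-like behaviors discussed in \cite{Ghaneh}, all their mixtures, and every smooth variable equation of state $w_d(t)\geq-1$ with $\rho_d>0$. It also covers any finite number of e-folds of inflation.

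No relation between $P$ and $P_\perp$ is required. In contrast, static radii require adjusted equations of state \cite{Zhuk}; here the individual radii move and only their product is held nearly fixed. The theorems of \cite{SW} do not apply, because the internal scalar curvature is positive.

The cosmological constant cannot be omitted. If $\Lambda\leq0$ and the visible matter is dust, then $R_{00}=\rho-\mathcal T\geq0$. This gives $3\ddot a/a+\ddot\psi\leq0$, so no limit with $V=1$ can accelerate.

\subsection{\label{sec5b}Special Case: $\Lambda$CDM for All Future Time}

Let $k=0$, and let the visible matter be baryons with $\rho=\rho_ba^{-3}V^{-1}$ and $P=P_\perp=0$. Prescribe $V=1$ and $\rho_d=\rho_ca^{-3}+\rho_\Lambda$, where $\rho_b\geq0$ and $\rho_c,\rho_\Lambda>0$. Put
\[
f=\frac{\rho_c}{\rho_b+\rho_c},\qquad \omega=\frac{\sqrt{3\rho_\Lambda}}2,\qquad \gamma=\sqrt{\frac3{4f}} .
\]
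The history and the field $\phi$ are
\[
a^3=\frac{\rho_b+\rho_c}{\rho_\Lambda}\sinh^2\omega t,\qquad \gamma\phi=\ln\tanh\frac{\omega t}2 .
\]
Formula (\ref{rec}), with the term $\rho_\Lambda\psi^2$ added, gives
\begin{equation}\label{lcdm}
\mathcal U=\rho_\Lambda\left[1+\psi^2+\frac{f+(1-f)\psi}2\,\sinh^2\gamma\phi\right].
\end{equation}

\begin{proposition}
For every $t_0>0$ and $\eta>0$ there is an exact solution of (\ref{F1})--(\ref{F3}), defined for all $t\geq t_0$, such that $|H-H_{\Lambda\mathrm{CDM}}|+|V-1|<\eta$ for all $t\geq t_0$.
\end{proposition}

To see this, note that (\ref{lcdm}) has a nondegenerate minimum $\rho_\Lambda$ at the origin, and that the prescribed solution tends to it. For small $R>0$ there is $\kappa>0$, with $\kappa=O(R^2)$, such that $\mathcal U\geq\rho_\Lambda$ on the disc of radius $R$ and $\mathcal U\geq\rho_\Lambda+3\kappa$ on its boundary. Let $\tau=0$ correspond to $t_0$. Choose $T$ so that, for $\tau\geq T$, the prescribed solution lies inside the disc and has $3\alpha'^2<\rho_\Lambda+\kappa$.

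Apply the construction of section \ref{sec4} on $[0,T]$, with $\Pi$ close to $e^\psi\mathcal U$ and then $L$ large. By (\ref{conv}), at time $T$ the exact solution lies inside the region $|\xi|\leq R$, $|\zeta|\leq\epsilon$. It also has $\alpha'>0$ and $3\alpha'^2<\rho_\Lambda+2\kappa$. In this region $\psi=\chi+O(\epsilon)$, and (\ref{Ueff}) and (\ref{split}) give
\[
e^{-\psi}U\geq\mathcal U(\phi,\chi)-\frac\kappa2+C^{-1}M|\zeta|^2 .
\]
Since $M\epsilon^2\to\infty$, the right side exceeds $\rho_\Lambda+2\kappa$ on the whole boundary of the region.

While the solution remains inside, (\ref{E1}) gives $3\alpha'^2\geq\rho_\Lambda-\kappa/2>0$, and (\ref{E2}) gives $\alpha''\leq0$. Thus $3\alpha'^2$ stays below $\rho_\Lambda+2\kappa$. By (\ref{E1}), the boundary is never reached and the kinetic energy is at most $5\kappa/2$.

The solution therefore exists for all future time. For $\tau\geq T$ it satisfies
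\[
V=1+O(R),\qquad H=e^{\psi/2}\left(\alpha'-\frac12\psi'\right)=\sqrt{\rho_\Lambda/3}+O(R).
\]
Taking $R$ small, and using the convergence on $[0,T]$, proves the proposition.

\section{\label{sec6}The Case of Bounded $N$}

It remains to prove Theorem \ref{main}(ii). Fix $r$, and let $s_r$ be the total number of the quantities
\[
H,\quad h_i,\quad A_i^{-2},\quad k/a^2,\quad \rho_l,\quad \Lambda,\quad q_{ij}.
\]
By (\ref{fluid}), (\ref{F2}) and (\ref{F3}), the time derivative of each of them is a polynomial in them. Hence $H,\dot H,\dots,H^{(s_r)}$ are $s_r+1$ polynomials in $s_r$ variables, and so are algebraically dependent. There is thus a nonzero polynomial $\Phi_r$ such that
\begin{equation}\label{Phi}
\Phi_r(H,\dot H,\dots,H^{(s_r)})=0
\end{equation}
for every flux history with $r$ spheres. It does not depend on $\Lambda$, on the fluxes or on the initial data.

The histories satisfying (\ref{Phi}) form a closed set. Suppose that this set contained a nonempty relatively open set of admissible histories. By (\ref{strict}), that open set would contain a history with $\mathcal S>0$. Multiplying $a$ by the exponential of a small polynomial of degree $s_r+1$ keeps the history in the open set. It also moves $(H,\dots,H^{(s_r)})$, at a fixed time, over an open subset of $\mathbb R^{s_r+1}$. This contradicts $\Phi_r\neq0$.

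The flux histories with $r$ spheres are therefore nowhere dense, and so is their union over $2r\leq N_0$. This proves Theorem \ref{main}(ii).

The perturbations just used leave $V$ unchanged, so unbounded $N$ is needed even for the histories with constant $G$. By Baire's theorem, a generic admissible history is not itself a flux history for any $N$. Thus neither the passage to a limit nor the growth of $N$ can be removed from Theorem \ref{main}(i). The same counting applies to a two-scale-factor metric with a fixed number of fluids of the form (\ref{fluid}).

\section{\label{sec7}Conclusions}

For Einstein gravity with a cosmological constant and one four-form on products of two-spheres, the closure of the set of expansion histories has been determined. It consists of the pairs $(a,V)$ with $\mathcal S[a,V]\geq0$, for any spatial curvature and any given mixture of visible fluids.

Section \ref{sec3} showed that minimizing over auxiliary radii can produce any Taylor polynomial. Section \ref{sec4} used large blocks of equal spheres to turn this local statement into the approximation of any scalar potential, and of its cosmological solutions, over any bounded field range. Section \ref{sec5} deduced that every non-phantom dark sector can be imitated at constant $G$, and that the $\Lambda$CDM expansion rate can be followed for all future time. Section \ref{sec6} showed that no bounded number of extra dimensions suffices for approximation with all derivatives.

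These results are classical and concern homogeneous solutions. The fluxes are treated as continuous parameters, and both they and $\Lambda$ are finely tuned to the chosen history. Stability under perturbations that vary over the spheres has not been studied, nor has the clustering of the imitated dark matter. Within this scope, the null energy condition is the only restriction that an extra-dimensional origin places on the background expansion, unless the number of dimensions or the tuning is limited.

\end{document}
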